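\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathbf{\Lambda}}

\begin{document}

\title{Bypass moves as Legendrian sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breen and Christian showed that clasping, unclasping, stabilizing, or destabilizing the attaching spheres of a Weinstein domain changes the associated contact handlebody by one bypass. We give a short proof. Summing an attaching sphere with an unknot is a bypass move, and such a sum, being a Dehn twist, is undone by a second one. All four moves follow. Their theorem also asserts that stabilization preserves the smooth isotopy type of the hypersurface in dimension at least $6$. We show that this fails for the stabilization they draw, and prove it for the stabilization that preserves the formal Legendrian class.
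\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Bypasses record how a convex hypersurface changes as it moves through a contact manifold. They were introduced for surfaces by Honda \cite{Hon}, building on Giroux \cite{Gir}, and in all dimensions by Honda--Huang \cite{HH}. Breen--Christian \cite{BC} found bypasses that turn one contact handlebody into another by a local change in a Legendrian Kirby diagram. In dimension $5$ these are relative forms of the moves of Ding--Geiges--van Koert \cite{DGvK}, who slide an attaching circle over an auxiliary unknot.

The proof in \cite{BC} computes three bypasses separately, one each for clasping, unclasping, and stabilizing. Destabilization then takes a sequence of eleven diagrams, involving the birth of a canceling pair, a $(+1)$-surgery presentation, and two handleslides. The purpose of this note is to replace these calculations by one handle cancellation and one identity.

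\subsection{Main results}
Let $V$ be a Weinstein domain of dimension $2n\geq4$ and $\LL\subset\partial V$ a link of Legendrian spheres. Write $W(\LL)$ for the result of attaching critical handles along $\LL$, and $H(\LL)=W(\LL)\times[-1,1]$ for the contact handlebody over it. As in \cite{BC}, the symbol $\cong$ denotes contactomorphism relative to the convex boundary, and we disregard invariant collars and Legendrian isotopies of $\LL$.

\subsubsection{Bypass moves}
The moves of \cite[Figure 1]{BC} are recalled in Section \ref{sec:kirby}.

\begin{theorem}[{\cite[Theorem 1.1]{BC}}]\label{thm:moves}
If $\LL'$ is obtained from $\LL$ by a clasp, an unclasp, a stabilization, or a destabilization, then $H(\LL)\cup B\cong H(\LL')$ for a single bypass $B$.
\end{theorem}

Call a Legendrian sphere $U\subset\partial V$ \emph{admissible} for $\LL$ if it is Legendrian isotopic to the standard unknot and meets $\LL$ in exactly one point, $\xi$-transversely. It may link $\LL$ in any way. Summing $U$ with the component it meets, in either order, gives links $U\uplus\LL$ and $\LL\uplus U$. We deduce Theorem \ref{thm:moves} from the following.

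\begin{theorem}\label{thm:sum}
Let $U$ be admissible for $\LL$, and let $\LL'$ be $U\uplus\LL$ or $\LL\uplus U$. Then there are bypasses $B$ and $B'$ with
\[
H(\LL)\cup B\cong H(\LL'),\qquad H(\LL')\cup B'\cong H(\LL).
\]
\end{theorem}

The cancellation that produces $B$ is the one Breen--Christian use in their three calculations, and the unknots we sum with are essentially theirs. The simplification is that $B'$ needs no calculation. A sum with $U$ is a Dehn twist about $U$, an observation going back to Seidel \cite[Appendix]{Sei} and developed for fronts by Casals--Murphy \cite{CM}. Its inverse is therefore again a sum.

\subsubsection{Smooth isotopy type}
The last sentence of \cite[Theorem 1.1]{BC} says that, for $2n\geq6$, (de)stabilization preserves the smooth isotopy type of the hypersurface $W(\LL)\times\{0\}$. \emph{As printed, that sentence is false, so we prove a corrected form of it.} The argument for it (Claim 2 in the proof of \cite[Proposition 3.3]{BC}) assumes that stabilization preserves the formal Legendrian class. The spun zigzag drawn there need not do so.

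For $2n\geq 6$, to \emph{loosify} a component of $\LL$ is to replace it by a sphere which, in the complement of the other components, is loose and formally isotopic to it. This is the stabilization that the argument in \cite{BC} presumes.

\begin{theorem}\label{thm:smooth}
Let $2n\geq6$.
\begin{enumerate}
\item For every even $n$, the spun zigzag stabilization can change the diffeomorphism type of $W(\LL)$.
\item Suppose one of $\LL,\LL'$ is obtained from the other by loosifying a component. Then there is a single bypass $B$ with $H(\LL)\cup B\cong H(\LL')$, under which $W(\LL)\times\{0\}$ and $W(\LL')\times\{0\}$ are smoothly isotopic.
\end{enumerate}
\end{theorem}

\begin{remark}
The spun zigzag is loose \cite[\S2.2]{CM}. So whenever it does preserve the formal class, part (2) gives the sentence of \cite{BC} as printed. Part (2) is also the form needed in \cite{BC} to flexibilize a Weinstein hypersurface and to derive the $h$-principle for such hypersurfaces.
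\end{remark}

\subsection{Organization}
Section \ref{sec:prelim} states the background we use. Section \ref{sec:moves} proves Theorems \ref{thm:sum} and \ref{thm:moves}, and Section \ref{sec:smooth} proves Theorem \ref{thm:smooth}. No result proved in \cite{BC} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Legendrian Kirby calculus}\label{sec:kirby}
Put $m=n-1$. Darboux charts have coordinates $(x,y,z)\in\R^m\times\R^m\times\R$ and contact form $dz-y\cdot dx$. The Legendrian with front $z=f(x)$ is $j^1f$. We write $L^t$ for the time-$t$ Reeb shift of $L$, and $\simeq$ for Legendrian isotopy. The dilations $(x,y,z)\mapsto(sx,sy,s^2z)$ preserve each $j^1(c|x|^2)$. Hence a compactly supported construction on such sheets fits into an arbitrarily small chart.

\subsubsection*{Sums}
Let $L_1,L_2$ meet $\xi$-transversely at one point. Choose a chart there in which $L_i=j^1f_i$, where the $f_i$ are radial and $f_2-f_1$ has a nondegenerate minimum at $0$. One can always take $f_1=0$ and $f_2=|x|^2$. The Lagrangian projections are spun from two curves crossing in the plane. Rounding a corner between these curves and spinning gives a small \emph{neck}, as in Polterovich surgery \cite{Pol}. The result lifts to a Legendrian after a Reeb shift of one summand, which tends to $0$ with the size of the neck.

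The corner that avoids the $y$-axis gives $L_1\uplus L_2$, whose front has a cusp edge. The corner that contains the $y$-axis gives $L_2\uplus L_1$, whose front has a cone point. Up to isotopy near $L_1\cup L_2$, these sums do not depend on the chart, and so are natural under coorientation-preserving contactomorphisms \cite[\S4]{HH}. If a handle is attached along $L_2$, then $L_1^{-\ve}$ slides over it to $(L_1\uplus L_2)^\ve$; see \cite[Lemma 5.2.3]{HH} or \cite[\S2.5]{CM}.

\subsubsection*{The moves}
Let $\LL_t$, $|t|\leq t_0$, be a family of links which is embedded except for one double point at $t=0$, near which it consists of the sheets
\[
A=j^1(-|x|^2),\qquad K^t=j^1(t).
\]
The sheets may lie on the same component. A \emph{clasp} passes from $t>0$ to $t<0$, and an \emph{unclasp} is the reverse. This is the top row of \cite[Figure 1]{BC}, after subtracting a common function from the two fronts.

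A \emph{stabilization} inserts a spun zigzag, as in the bottom row of that figure. Its profile runs inward to a cusp, outward to a second cusp, and inward again to the axis. A \emph{destabilization} is the reverse. Call a standard unknot with its usual two-sheeted front a \emph{saucer}. If a small saucer $U$ touches a sheet of $\LL$ from below, then $U\uplus\LL$ is the stabilization: the first cusp is the neck and the second is the rim of $U$.

Finally, let $m\geq2$. Formally isotopic loose Legendrians are Legendrian isotopic \cite[Theorem 1.2]{Mur}, so loosifying has a unique outcome. It is achieved by Eliashberg's construction \cite{Eli}, \cite[\S\S7.4, 7.7]{CE}: near a cusp edge, push one sheet through the other over a region $N\cong S^1\times D^{m-1}$. What matters about $N$ is that $\chi(N)=0$.

\subsection{Bypass attachments}
Let $M^{2n+1}$ have convex boundary $R_+\cup\Gamma\cup R_-$. A contact $n$-handle is attached along a Legendrian sphere $\Lambda\subset\Gamma$. On $H(\LL)$, this adds $\Lambda$ to the link. For small $t\neq0$, the sphere $\Lambda^t$ is isotopic to the belt sphere, and so bounds a \emph{shifted cocore} $C^t$ in each of the new regions $R_\pm$. A contact $(n+1)$-handle is attached along two regular Lagrangian disks, one in each region, with a common boundary. We use three standard facts.

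\smallskip
\noindent\textbf{(B1) Definition} \cite[Theorem 5.1.3]{HH}. Let $D_\pm\subset R_\pm$ be regular Lagrangian disks whose boundaries $\Lambda_\pm$ meet $\xi$-transversely at one point. The bypass with this data is an $n$-handle along $\Lambda_-\uplus\Lambda_+$ followed by an $(n+1)$-handle. The latter has two equivalent descriptions: it is attached along $D_+^{-\delta}\cup\widetilde D_-$, or along $D_-^{\delta}\cup\widetilde D_+$. Here $\delta>0$ is small, and $\widetilde D_\mp$ is obtained from $D_\mp^{\pm\delta}$ by sliding its boundary over the new handle. The slide takes place near $\Lambda_-\cup\Lambda_+$ and that handle.

\smallskip
\noindent\textbf{(B2) Trivial bypasses} \cite[Proposition 8.3.2]{HH}. The bypass is an invariant collar if $D_-$ is the standard disk of a standard unknot whose small positive shifts are split from $\Lambda_+$. The same holds if $D_+$ is the standard disk of a standard unknot whose small negative shifts are split from $\Lambda_-$. Here \emph{split from} means contained in a Darboux ball disjoint from.

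\smallskip
\noindent\textbf{(B3) Cancellation} \cite[Lemma 2.5.3]{BHH}. Attach to $M$ an $n$-handle $h$ and then an $(n+1)$-handle along $D_+\cup D_-$. The pair is an invariant collar if $D_+$ is a positive shift of the cocore of $h$ and $D_-\subset R_-(\partial M)$. The same holds if $D_-$ is a negative shift of the cocore and $D_+\subset R_+(\partial M)$.

\section{Bypass moves}\label{sec:moves}

\subsection{Sums with an unknot}
Let $U$ be admissible for $\LL$. Let $\Lambda$ be the component it meets, $h$ the contact handle attached along $\Lambda$, and $D\subset V$ the standard Lagrangian disk bounded by $U$.

\begin{lemma}[A sum is a bypass]\label{lem:bypass}
Each of $H(U\uplus\LL)$ and $H(\LL\uplus U)$ is obtained from $H(\LL)$ by one bypass.
\end{lemma}

\begin{proof}
Take $D_-=D^\ve$ and $D_+=C^\ve$, the shifted cocore of $h$. Choose $\delta\ll\ve$ and a much smaller neck. By (B1), the bypass consists of an $n$-handle $h'$ along $(U\uplus\Lambda)^\ve$ and an $(n+1)$-handle $k$ along $C^{\ve-\delta}\cup\widetilde D_-$.

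The attaching sphere of $h'$ misses $\Lambda^t$ for $0\leq t\leq\ve-\delta$. We may therefore attach $h'$ before $h$, and $C^{\ve-\delta}$ is still a positive shift of the cocore of $h$. The disk $\widetilde D_-$ comes from $D^\ve\subset V$ by a slide near $U^\ve\cup\Lambda^\ve$, away from $\Lambda$, so it does not enter $h$. By (B3), $h$ and $k$ cancel. What remains is $H(U\uplus\LL)$.

For $\LL\uplus U$, take $D_-=C^{-\ve}$ and $D_+=D^{-\ve}$, and use the second alternatives in (B1) and (B3).
\end{proof}

\begin{lemma}[A sum is undone by a sum]\label{lem:undo}
After an isotopy of $\LL'=U\uplus\LL$ supported near $U$, exactly one small Reeb shift $U'$ of $U$ meets $\LL'$. It is admissible for $\LL'$, and $\LL'\uplus U'\simeq\LL$. The same holds with the order of both sums reversed.
\end{lemma}

\begin{proof}
Identify a neighborhood of $U$ with a neighborhood of the zero section in $J^1S^m$, so that $\LL$ meets it in a cotangent fiber $F$ at height $z=0$. Let $\tau$ be the model Dehn twist of $T^*S^m$, with support very close to the zero section. Then $\tau^*(y\cdot dx)=y\cdot dx+du$ for a small function $u$ with the same support. So
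\[
\hat\tau(x,y,z)=\bigl(\tau(x,y),\,z+u(x,y)\bigr)
\]
is a contactomorphism. It commutes with Reeb shifts and takes $U$ to a small Reeb shift of $U$.

The disks $\tau F$ and $\tau^{-1}F$ are spun from the curves in $T^*S^1$ that come down the fiber, turn to one side or the other, and follow the zero section to the antipode. Thus $\hat\tau F$ and $\hat\tau^{-1}F$ are the two sums of $F$ and $U$, up to isotopy near $U$. Let $\theta$ be the one of $\hat\tau^{\pm1}$ with
\[
\theta F\simeq U\uplus F,\qquad \theta^{-1}F\simeq F\uplus U.
\]
Represent $\LL'$ by $\theta F$ and put $U'=\theta U$. The pair $(\theta F,U')$ is the image of $(F,U)$, so $U'$ is admissible and its other small shifts miss $\theta F$. Applying $\theta$ to the second isotopy gives
\[
F\simeq\theta(F\uplus U)=\theta F\uplus U'.
\]
This takes place in the chosen neighborhood, which misses the rest of the link. For the reverse order, replace $\theta$ by $\theta^{-1}$.
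\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Apply Lemma \ref{lem:bypass} to $(\LL,U)$ to get $B$, and to the pair $(\LL',U')$ of Lemma \ref{lem:undo} to get $B'$.
\end{proof}

\subsection{The four moves}
We need one local model. Let $U_0$ be the saucer with front
\[
3z=1\pm(1-|x|^2)^{3/2}.
\]
It rests on top of $A=j^1(-|x|^2)$, touching it at the origin. Let $S=U_0\uplus A$, which has a cone point.

\begin{lemma}\label{lem:model}
\textup{(a)} There is a compactly supported isotopy $S\simeq A$.

\textup{(b)} Given $\delta>0$, if the neck is small enough then $S$ is disjoint from $K^t$ for all $t\leq\frac14$, and from $U_0^{-t}$ for all $t\geq\delta$.
\end{lemma}

\begin{proof}
(a) The profile of $S$ is a Reidemeister I loop centered on the axis, and the spun Reidemeister I move removes it \cite[\S2.4]{CM}.

(b) In the Lagrangian projection, $K^t$ is $\{y=0\}$ and $U_0$ lies in $\{|y|\leq|x|\}$. Both meet $A=\{y=-2x\}$ only at the origin, which is cut out in forming $S$. Both miss the interior of the neck, which lies in the corner containing the $y$-axis. So their Reeb shifts can meet $S$ only in the part copied from $U_0$. Up to a tiny shift, that part is $U_0$ minus a disk around its lowest point. It has $y=0$ only at heights $\frac13$ and $\frac23$, and a downward shift of $U_0$ can meet $U_0$ only at its lowest point.
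\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moves}]
Theorem \ref{thm:sum} gives bypasses in both directions, so it suffices to express the stabilization and the clasp as sums with admissible unknots. The stabilization is the sum with a saucer.

For the clasp, dilate the model until $U_0$ and the isotopy of Lemma \ref{lem:model}(a) lie in the chart, above $K^{-t_0}$. For small $\ve>0$, the saucer $U_0$ misses $K^\ve$ and so is admissible for $\LL_\ve$. Denoting each link by its sheets in the chart, we have
\[
U_0\uplus\LL_\ve=S\cup K^\ve\ \simeq\ S\cup K^{-t_0}\ \simeq\ A\cup K^{-t_0}=\LL_{-t_0}.
\]
The first isotopy is Lemma \ref{lem:model}(b), and the second is Lemma \ref{lem:model}(a).
\end{proof}

\section{Smooth isotopy type}\label{sec:smooth}

\subsection{The spun zigzag}

\begin{proof}[Proof of Theorem \ref{thm:smooth}(1)]
Let $n$ be even, $V=D^{2n}$, and $\Lambda$ the standard unknot. Then $W(\Lambda)=D^*S^n$ has intersection form $(\pm2)$. Let $U$ be a small saucer touching $\Lambda$ from below, so that $\Lambda'=U\uplus\Lambda$ is the stabilization.

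The link $\Lambda\cup U^{-\ve}$ is a split union of two standard unknots. Handles attached along it represent classes $e_1,e_2$ with $e_1^2=e_2^2=\pm2$ and $e_1\cdot e_2=0$. Sliding $U^{-\ve}$ over $\Lambda$ gives a handle attached along a shift of $\Lambda'$, which represents $e_2\pm e_1$. Hence $W(\Lambda')$ has intersection form $(\pm4)$ and is not diffeomorphic to $W(\Lambda)$.
\end{proof}

\subsection{Loosification}
Call a bypass $B$ on $H$ \emph{smoothly trivial} if $R_+(\partial H)$ is smoothly isotopic to $R_+(\partial(H\cup B))$ in $H\cup B$. An invariant collar has this property. In any contact handlebody, $W\times\{0\}$ is smoothly isotopic to $R_+$. So we must show that loosifying and its inverse are realized by smoothly trivial bypasses. We do this by comparing them with bypasses covered by (B2).

\begin{proof}[Proof of Theorem \ref{thm:smooth}(2)]
Let $\Lambda\subset\LL$ be the component to be loosified. Rest a small saucer $U$ on it as in Lemma \ref{lem:model}, so that $U\uplus\LL\simeq\LL$. Let $B,B'$ be the bypasses constructed above for this sum and its inverse.

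Near the point $U\cap\Lambda$, pass to a chart in which $U=j^10$ and $\Lambda=j^1|x|^2$. In this chart the neck of $U\uplus\Lambda$ is a cusp edge. Choose a closed ball $P\subset\R^m\setminus\{0\}$ and a function $g$ equal to $|x|^2$ off a compact subset of the interior of $P$. We require that $0$ be a regular value of $g|_P$ and that
\[
N=P\cap\{g\leq0\}\cong S^1\times D^{m-1}.
\]
Replace the sheet $j^1|x|^2$ by $j^1g$ to obtain a link $\LL_1$. Then $\LL_1\simeq\LL$ by linear interpolation, and $U$ is admissible for $\LL_1$. The link $U\uplus\LL_1$ is $U\uplus\LL$ with one sheet pushed through the other over $N$, so it is the loosification of $\LL$. Let $B_1,B_1'$ be the bypasses for this sum and its inverse. The following two claims show that they are smoothly trivial.

\medskip
\noindent\emph{Claim 1: $B$ and $B'$ are invariant collars.}
\medskip

For $B$, the disk $D_-$ is the standard disk of $U^\ve$. Raising $U$ carries it away from $\LL$ without meeting $\LL$ again, so (B2) applies. For $B'$, the disk $D_+$ is the standard disk of $(U')^{-\ve}$. By Lemma \ref{lem:undo}, $U'$ can be lowered out of the region where $U\uplus\LL$ was isotoped without meeting that link again. By Lemma \ref{lem:model}(b), it can then be lowered clear of the link. Again (B2) applies.

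\medskip
\noindent\emph{Claim 2: If $B$ and $B'$ are smoothly trivial, so are $B_1$ and $B_1'$.}
\medskip

The sections $j^1|x|^2$ and $j^1g$ miss $U$ over $P$, so they are maps $P\to\R^{m+1}\setminus\{0\}$. They agree near $\partial P$. The first misses the negative $z$-axis. The second meets it at the critical points of $g$ in $N$, whose signed count is $\chi(N)=0$. By Hopf's degree theorem, they are joined by a homotopy $\sigma_t$ of nowhere zero sections, fixed near $\partial P$. We dilate so that this homotopy also fits in the chart.

Let $\phi_t$ be the flow of the fiberwise constant vector field $\dot\sigma_t(x)$, cut off outside a small neighborhood of the graph of $\sigma_t$. It is the identity near $U$, and $\phi_1(\LL)=\LL_1$. Near the moving sheet, $\phi_1$ is translation by $j^1(g-|x|^2)$, so it preserves the contact form near $\LL$. Spread $\phi_t$ over a collar of $\partial V$ in which $D$ is cylindrical. This gives a diffeomorphism $\Phi$ of $V$ that is the identity near $D$, takes $\LL$ to $\LL_1$, and preserves the Liouville form near $\LL$.

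All handles in Lemmas \ref{lem:bypass} and \ref{lem:undo} are attached using only the Liouville form on an arbitrarily small neighborhood of $D\cup\LL$. Hence $\Phi\times\mathrm{id}$ extends by the identity on the handles to diffeomorphisms
\[
H(\LL)\cup B\to H(\LL_1)\cup B_1,\qquad H(U\uplus\LL)\cup B'\to H(U\uplus\LL_1)\cup B_1'.
\]
These match the positive regions both before and after the bypass, so they preserve smooth triviality.
\end{proof}

\end{document}
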